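\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\sm}{\setminus}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\hat}{\widehat}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The optimal rate of sublinear diffusion]{The optimal rate of sublinear diffusion for area-preserving irrotational diffeomorphisms of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the orbits of an area-preserving irrotational diffeomorphism of the two-torus can spread in the universal covering. In class $C^r$, an orbit of length $n$ visits $o(n^{1/(r+1)})$ fundamental domains, and this bound is optimal even for typical orbits of Bernoulli maps. In class $C^\infty$, there is a Bernoulli example whose typical orbit visits, by each large time $n$, all fundamental domains within distance $a_n$ if and only if $a_n=n^{o(1)}$.
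\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of $\T^2=\R^2/\Z^2$ homotopic to the identity, and let $\hat f\colon\R^2\to\R^2$ be a lift. The \emph{rotation set} $\rho(\hat f)$ of Misiurewicz and Ziemian \cite{MZ} consists of the limits of the vectors $(\hat f^{n_k}(z_k)-z_k)/n_k$ with $n_k\to\infty$. It detects only displacement that is linear in time. We call $f$ \emph{irrotational} if $\rho(\hat f)=\{(0,0)\}$ for some lift, and then $\hat f$ always denotes that lift.

Koropecki and Tal \cite{KT1} showed that orbits of an irrotational map may still travel far. They constructed a $C^\infty$ area-preserving irrotational diffeomorphism which is Bernoulli, and for which almost every lifted orbit visits every fundamental domain $[0,1]^2+v$, $v\in\Z^2$. Their argument rests on the density of orbits and does not say how long these visits take.

Later work describes when such \emph{sublinear diffusion} can occur. For an area-preserving irrotational map, displacement that is unbounded in all directions forces a fully essential set of fixed points, unless each individual orbit is bounded \cite{KT2}. If the fixed points lie in a disk, the displacement is uniformly bounded \cite[Corollary I]{LT1}. Bounded deviations have also been established for other rotation sets \cite{Dav,LT1,ST,LiT}. These results separate bounded from unbounded behavior. To our knowledge, no rate was known in the unbounded irrotational case, either from above (beyond $o(n)$) or from below.

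In this article we find the optimal rate in each class $C^r$, $r=0,1,\dots,\infty$. Write
$$\OO^\pm_n(z)=\{\hat f^{\pm j}(z):0\le j\le n\}.$$
We say that a set \emph{covers radius $a$} if it meets $[0,1]^2+v$ for every $v\in\Z^2$ with $\norm v\le a$. Our main result is the following sharp form of the theorem of \cite{KT1}.

\begin{theorem}\label{th:smooth}
For a sequence of real numbers $a_n\ge1$, the following are equivalent:
\begin{enumerate}
\item $\log a_n/\log n\to0$;
\item there is a $C^\infty$ area-preserving irrotational diffeomorphism of $\T^2$, Bernoulli with respect to Lebesgue measure, such that for almost every $z\in\R^2$ and all large $n$, both $\OO^+_n(z)$ and $\OO_n^-(z)$ cover radius $a_n$.
\end{enumerate}
\end{theorem}

The necessity of (1) comes from a bound valid for all orbits. It needs no assumption on ergodicity or on the fixed point set. Let $R(n)$ be the largest number of fundamental domains met by one of the sets $\OO_n^+(z)$.

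\begin{theorem}\label{th:bound}
Let $r\ge0$ be an integer, and let $f$ be an irrotational homeomorphism of class $C^r$ preserving a Borel probability measure of full support. Then
$$R(n)=o\big(n^{1/(r+1)}\big),\quad\text{and hence}\quad \sup_{z\in\R^2}\norm{\hat f^n(z)-z}=o\big(n^{1/(r+1)}\big).$$
\end{theorem}

Thus a $C^1$ example is always slower than a random walk, and a $C^\infty$ example is slower than every power of $n$. Neither bound in Theorem \ref{th:bound} can be improved.

\begin{theorem}\label{th:finite}
Let $r\ge0$ be an integer and let $1\le a_n=o(n^{1/(r+1)})$. There is an area-preserving irrotational Bernoulli $C^r$ diffeomorphism of $\T^2$ (a homeomorphism if $r=0$) such that for almost every $z\in\R^2$:
\begin{enumerate}
\item $\OO_n^+(z)$ covers radius $\sqrt{a_n}$ for infinitely many $n$;
\item for each unit vector $w$ there are $j_k\to\infty$ with $\norm{\hat f^{j_k}(z)}/a_{j_k}\to\infty$ and $\hat f^{j_k}(z)/\norm{\hat f^{j_k}(z)}\to w$;
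\end{enumerate}
and likewise for $\hat f^{-1}$. There is also an area-preserving irrotational Bernoulli map of the same regularity such that, for almost every $z$,
\begin{equation}\label{eq:exponent}
\lim_{n\to\infty}\frac{\log\diam\OO_n^\pm(z)}{\log n}=\frac1{r+1}.
\end{equation}
\end{theorem}

For finite $r$, items (1) and (2) concern infinitely many times. For the behavior at all large times we determine only the exponent \eqref{eq:exponent}.

The idea behind Theorem \ref{th:bound} is that a long orbit projects to many strands in $\T^2$, and the displacement must change sign between them. A smooth function with many sign changes is small. The sign changes are provided by a topological statement.

\begin{theorem}\label{th:two}
Let $f$ be an irrotational homeomorphism preserving a Borel probability measure of full support, and let $B\subset\R^2$ be a connected open set with $\hat f(B)\cap B=\emptyset$. Then each orbit of $\hat f$ meets $B+v$ for at most two vectors $v\in\Z^2$.
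\end{theorem}

Theorem \ref{th:two} has two close antecedents. Le Calvez and Tal \cite[Proposition 43]{LT1} prove the analogous statement for a leaf of a transverse foliation, and we use their forcing theory and follow their scheme. The triple boundary lemma of Koropecki, Le Calvez and Tal \cite{KLT} says that a free disk meets at most two disjoint invariant disks of a nonwandering map. We need arbitrary free sets, and have no invariant disks at our disposal.

As in \cite{KT1}, the examples are Bernoulli maps of a disk, carried to a wildly embedded disk of full measure. To control time we have to build both the map and the embedding anew. The map is a variant of Katok's \cite{Ka} with a prescribed speed near the boundary, studied through standard curves as in \cite{CD}. (Quantitative versions of Katok's map in finite smoothness appear in \cite{PSS}.) The embedding is a limit of conjugacies, in the spirit of Anosov and Katok \cite{AK}.

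The invariant measure is needed in Theorem \ref{th:bound}. The time-one map of the vector field $(\sin^2\pi y,\,-e^{-1/\sin^2\pi y})$ is smooth and irrotational, and has orbits with displacement of order $n/\log n$. Applied to an iterate, Theorem \ref{th:bound} also bounds the deviations when $\rho(\hat f)$ is any single rational vector. For irrational vectors there is no such bound, as the smooth examples with polynomial deviations in \cite{CWZ} show.

\section{Notations}

A set $B$ is \emph{free} for a map $F$ if $F(B)\cap B=\emptyset$. The winding number of a planar loop $\Gamma$ around $p$ is $\ind(\Gamma,p)$, and $\ind(\Gamma,\infty)=0$. We let $\pi\colon\R^2\to\T^2$ be the projection and $G=\pi(\partial[0,1]^2)$, and we identify $Q=\T^2\sm G$ with $(0,1)^2$. The flow of $\dot x=\partial_yH$, $\dot y=-\partial_xH$ is denoted by $\varphi_H^t$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

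For a smooth area-preserving diffeomorphism $\Phi$ of $\T^2$ and $q\ge1$, put $[\Phi]_q=\max_{1\le j\le q}\norm{D^j\Phi}_\infty^{1/j}\ge1$. The chain rule gives
\begin{equation}\label{eq:chain}
[\Phi\circ\Psi]_q\le C_q[\Phi]_q[\Psi]_q,\qquad \norm{H\circ\Phi}_{C^q}\le C_q\norm H_{C^q}[\Phi]_q^q.
\end{equation}

\section{Theorem \ref{th:two}: orbits and free disks}

\subsection{Transverse trajectories}
Let $I$ be an isotopy from the identity to a homeomorphism $F$ of an oriented surface, and let $Z$ be the set of points that $I$ does not move. The isotopy is \emph{maximal} if no fixed point of $F$ outside $Z$ has a trajectory that is contractible in the complement of $Z$. Every isotopy is homotopic to a maximal one \cite{BCL}.

If $I$ is maximal, the complement of $Z$ has an oriented foliation such that each trajectory is homotopic, with fixed endpoints, to a \emph{transverse} path, that is, a path crossing the leaves from right to left \cite{LC}. Concatenating these paths along a full orbit gives its \emph{transverse trajectory}. In the universal covering of the complement of $Z$, each leaf is a properly embedded line.

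If $\Gamma$ is a transverse loop in the plane, $\ind(\Gamma,\cdot)$ is bounded and drops each time a leaf crosses $\Gamma$. So a leaf that meets $\Gamma$ is not closed, and meets it a bounded number of times.

We refer to \cite{LT1} for the notions of equivalence and of transverse intersection of transverse paths. We use the following facts about them.
\begin{enumerate}
\item[(T1)] A compact piece of the transverse trajectory of $z$ is equivalent to a piece of the transverse trajectory of each point near $z$, at the same times up to a bounded error. This also holds in the universal covering \cite[Lemma 17]{LT1}.
\item[(T2)] In the plane, if the transverse trajectory of a bi-recurrent point has no transverse self-intersection, it is equivalent to the infinite repetition of a simple transverse loop \cite[Proposition 2]{LT1}.
\item[(T3)] In the plane, two non-equivalent prime transverse loops with no transverse intersection are equivalent to disjoint loops \cite[Proposition 1]{LT1}.
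\item[(T4)] If a transverse trajectory $\gamma$ has a transverse self-intersection at $\gamma(s)=\gamma(t)$, $s<t$, there is a periodic point whose transverse trajectory is equivalent to the infinite repetition of $\gamma|_{[s,t]}$ \cite[Theorem M]{LT2}.
\end{enumerate}

The first lemma says that loops through a free disk behave as if they crossed a common leaf. The device of perturbing inside a free disk goes back to Franks \cite{Fr}.

\begin{lemma}\label{lem:link}
Let $F$ be a homeomorphism of $\R^2$ with a maximal isotopy $I$ fixing the set $Z$, and let $B$ be a free open disk. Let $z_1,\dots,z_k$, $k\ge2$, be distinct points of $B$ with finite first return times $m_1,\dots,m_k$ to $B$. Let $\Gamma_i$ be the trajectory of $z_i$ up to time $m_i$, closed by an arc in $B$. Then there are $p^+,p^-\in Z\cup\{\infty\}$ such that
$$\ind(\Gamma_i,p^+)-\ind(\Gamma_i,p^-)\ge1\quad\text{for all }i.$$
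\end{lemma}

\begin{proof}
Take a closed disk $B_0\subset B$ whose interior contains all $z_i$ and $F^{m_i}(z_i)$. Take small disjoint disks $D_i\ni z_i$ in the interior of $B_0$ such that $F^j(D_i)\cap B_0=\emptyset$ for $0<j<m_i$, and such that the sets $F^{m_i}(D_i)$ are disjoint and interior to $B_0$. Choose Cantor sets $K_i\subset D_i$. Identify their union with $\{1,\dots,k\}^\Z$ so that $K_i$ consists of the sequences with symbol $i$ at position $0$, and let $S$ be the shift.

A homeomorphism between Cantor sets in an open disk extends to a compactly supported homeomorphism of the disk \cite[Chapter 13]{Moi}. So there is $g$, supported in $B_0$, with $gF^{m_i}=S$ on each $K_i$. The map $F'=gF$ satisfies $F'^{m_i}=S$ on $K_i$. Since $B$ is free, $F'$ and $F$ have the same fixed points. Hence $I$, followed by an isotopy supported in $B_0$, is a maximal isotopy for $F'$ with the same set $Z$. Choose a transverse foliation for it.

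Pass to the universal covering of the component of $\R^2\sm Z$ containing $B$. Fix a lift $\til B$ of $B$, and write $\til w\in\til B$ for the lift of $w\in B$. There are deck transformations $T_i$, corresponding to the loops $\Gamma_i$, such that $\til F'^{m_i}(\til w)=T_i\til{Sw}$ for $w\in K_i$. Let $p_i$ be the constant sequence $i$, and let $U_i$ be the union of the leaves met by the transverse trajectory of $\til p_i$. It is open, connected and $T_i$-invariant.

Let $w$ be the sequence equal to $i$ at negative positions and to $j$ elsewhere. Then $\til F'^{nm_j}(\til w)=T_j^n\til{S^nw}\in U_j$ for large $n$, and similarly $\til F'^{-nm_i}(\til w)\in U_i$. So there is a transverse path from $U_i$ to $U_j$, for all $i,j$. If $U_i$ and $U_j$ were disjoint, the leaf where this path leaves $U_i$ would have $U_i$ on its right and $U_j$ on its left, and no transverse path could go from $U_j$ to $U_i$. Thus the $U_i$ intersect pairwise.

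They have in fact a common leaf. A connected open union of leaves is contractible, because its complement has no compact component. Intersections of the $U_i$ are connected: given two leaves of $U_i$, the leaves of $U_i$ between them separate them, and so lie in every $U_j$ that contains both. A minimal subfamily with empty intersection would have $m\ge3$ members, and by the nerve lemma its union would be homotopy equivalent to the sphere of dimension $m-2$. This is impossible, as that union is a connected open union of leaves.

We obtain transverse loops $\Gamma_i'$, homotopic to $\Gamma_i$ in $\R^2\sm Z$, and a leaf $\phi$ crossing all of them. Each of the two limit sets of $\phi$ in $\R^2\cup\{\infty\}$ is connected and disjoint from the $\Gamma'_i$, since $\phi$ crosses these loops finitely many times. By the Poincar\'e--Bendixson theorem, such a limit set either contains a point of $Z\cup\{\infty\}$ or is a closed leaf. In the second case the side of the closed leaf not containing $\phi$ misses the loops and contains a point of $Z\cup\{\infty\}$. This gives a point $p^+$ for the backward end and a point $p^-$ for the forward end, at which the functions $\ind(\Gamma'_i,\cdot)$ take their initial and final values along $\phi$.
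\end{proof}

\subsection{Proof of Theorem \ref{th:two}}
Fix a maximal isotopy for $f$ whose lift ends at $\hat f$, and a transverse foliation. Lift both to $\R^2$, and let $Z\subset\R^2$ be the fixed set of the lifted isotopy, which is again maximal.

\begin{lemma}\label{lem:wind}
Let $z\notin Z$ be bi-recurrent for $\hat f$. There is $C$ such that the following holds for every small enough disk $O\ni z$ and all large $m$ with $\hat f^m(z)\in O$. If $\Gamma_m$ is the trajectory of $z$ up to time $m$, closed by an arc in $O$, then
$$\min\{|\ind(\Gamma_m,p)|,\,|\ind(\Gamma_m,p+v)|\}\le C\quad\text{for all }p\in Z,\ v\in\Z^2\sm\{0\}.$$
\end{lemma}

\begin{proof}
First let $\Gamma$ be a transverse loop in $\R^2$ whose infinite repetition is equivalent to a transverse trajectory. We claim that the bounded set $K=\{p\in Z:\ind(\Gamma,p)\ne0\}$ is disjoint from $K+v$ for $v\neq 0$.

Suppose not. We may assume that $\Gamma$ is prime. It is not equivalent to $\Gamma+v$, as $K\ne K+v$. If $\Gamma$ and $\Gamma+v$ intersected transversally, the projected trajectory would have a transverse self-intersection along a loop of homology class $\pm v$. Then (T4) would give a periodic point of $f$ with nonzero rotation vector. So by (T3) the two loops are equivalent to disjoint loops $\Gamma'$ and $\Gamma''$.

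These wind around a common point, so one of them, say $\Gamma''$, lies in a bounded component $V$ of the complement of the other. As $V$ is simply connected, it contains $K+v$. The function $\ind(\Gamma',\cdot)$ is constant on $V$, and it is nonzero there because $K+v$ meets $K$. Hence $K+v\subset K$, which is absurd. The claim follows.

Let $\gamma$ be the transverse trajectory of $z$. If it has no transverse self-intersection, (T2) gives a simple loop $\Gamma$ as in the claim. The leaves meeting $\Gamma$ form an annulus, which contains $O$ if $O$ is small. So $\Gamma_m$ is homotopic to a power of $\Gamma$, and we can take $C=0$.

Otherwise $\gamma$ has a transverse self-intersection at $\gamma(s)=\gamma(t)$. In the universal covering, a compact piece of a lift $\til\gamma$ intersects its image by a deck transformation $T$ transversally. Let $T_m$ be the deck transformation corresponding to $\Gamma_m$. By (T1), if $O$ is small, $\til\gamma$ contains near time $m$ a piece equivalent to the $T_m$-image of that compact piece. So $\til\gamma$ and $T_mT\til\gamma$ intersect transversally, at times $t_m$ and $s$ respectively, and $t_m>s$ for large $m$. By (T4) the claim applies to a loop in the class $T_mT$. Its winding numbers on $Z$ are $\ind(\Gamma_m,\cdot)+\ind(\Lambda,\cdot)$, where $\Lambda$ is a fixed transverse loop in the class $T$. Take $C=\max_Z|\ind(\Lambda,\cdot)|$.
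\end{proof}

Now suppose that $\hat f^{n_i}(z)\in B+v_i$ for three distinct vectors $v_1,v_2,v_3$. Shrinking $B$, we may assume that it is an open disk. By \cite[Theorem F]{KT2}, the lift of an irrotational homeomorphism with an invariant probability of full support is nonwandering. So bi-recurrent points are dense, and we may assume that $z$ is one. Take $O$ and $C$ as in Lemma \ref{lem:wind}, with $\hat f^{n_i}(O)\subset B+v_i$. Let $m$ be the $N$-th return time of $z$ to $O$, where $N>2C$ is large.

Pushing along the isotopy shows that $\Gamma_m-v_i$ is homotopic in $\R^2\sm Z$ to the trajectory of $\hat f^{n_i}(z)-v_i$ up to time $m$, closed in $B$. This loop is a product of at least $N$ first return loops to $B$. Apply Lemma \ref{lem:link} to all the first return loops that occur for $i=1,2,3$. We get
$$\ind(\Gamma_m,p^++v_i)-\ind(\Gamma_m,p^-+v_i)\ge N,\qquad i=1,2,3.$$
So there are a finite point $p\in\{p^+,p^-\}$ and two indices $i$ with $|\ind(\Gamma_m,p+v_i)|\ge N/2>C$. This contradicts Lemma \ref{lem:wind}.\qed

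\section{Theorem \ref{th:bound}: the upper bound}

Let $\phi$ be the first coordinate of $\hat f-\id$. For $a\in\R$ and $\epsilon>0$, consider the bounded set
$$\Omega(a,\epsilon)=\{(x,y): 0\le y\le1,\ x<a,\ x+\phi(x,y)>a+2\epsilon\}.$$
If $r\ge1$, Taylor's formula gives numbers $\epsilon(\delta)=o(\delta^r)$ such that, on each square of side $\delta$, the function $\phi$ is within $\epsilon(\delta)$ of a polynomial of degree at most $r$.

\begin{lemma}\label{lem:cover}
If $r\ge1$ and $0<\delta<1$, then $\Omega(a,\epsilon(\delta))$ is covered by at most $C/\delta$ connected open free sets, with $C$ independent of $a$ and $\delta$.
\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon(\delta)$ and $\Omega=\Omega(a,\epsilon)$. The part of $\Omega$ where $a-x<\delta$ is covered by $C/\delta$ open squares of side $\delta$ lying in $\{x<a\}$. In such a square, let $P$ be the approximating polynomial. The subset of the square where $x+P>a+\epsilon$ contains the points of $\Omega$ in the square. It is contained in $\{x<a<x+\phi\}$, which is free. The number of its connected components is bounded in terms of $r$ alone \cite{Wa}.

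Next consider the part of $\Omega$ where $t\le a-x<2t$, with $t=2^i\delta$ and $i\ge0$. There $\phi>t$, so this part is empty if $t>\max|\phi|$. Otherwise it is covered by $C/t$ open balls of diameter $ct$ that meet it. As $\phi$ is Lipschitz, for small $c$ we have $\phi>t/2>ct$ on each ball, so the balls are free. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
The set $\Omega(a,\epsilon)$ corresponds to crossing a vertical line to the right. There are three analogous sets for the other coordinate directions. Suppose that, for every $a$, each of the four is covered by $N$ connected open free sets.

Let $z_0,\dots,z_n$ be an orbit segment. By averaging, there is $a$ such that no $z_j$ has a coordinate in $a+\Z$, and at most $8\epsilon n$ of the points $z_1,\dots,z_n$ have a coordinate within $2\epsilon$ of $a+\Z$. We count the squares $(a,a)+v+[0,1]^2$ that the segment visits. Each of them, except the first, is entered for the first time by a step $z_j\mapsto z_{j+1}$ that crosses a line $x\in a+\Z$ or $y\in a+\Z$. With at most $8\epsilon n$ exceptions, the step ends more than $2\epsilon$ beyond that line.

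If such a step crosses a vertical line to the right, then $z_j\in\Omega(a,\epsilon)+v$ for some $v\in\Z^2$ at bounded distance from the new square. By Theorem \ref{th:two}, at most $2N$ vectors $v$ occur. The other directions are treated in the same way. Each visited square meets at most four fundamental domains, so
$$R(n)\le C(1+N+\epsilon n).$$

If $r=0$, uniform continuity provides, for each $\epsilon$, a cover by a number of free balls independent of $a$. Hence $R(n)=o(n)$. If $r\ge1$, Lemma \ref{lem:cover} gives $R(n)\le C(\delta^{-1}+n\epsilon(\delta))$. Taking $\delta=Mn^{-1/(r+1)}$, we find $\limsup R(n)/n^{1/(r+1)}\le C/M$ for every $M$. Finally, $\diam\OO^+_n(z)\le CR(n)$ because $\hat f-\id$ is bounded.
\end{proof}

\section{A Bernoulli map with prescribed speed near the boundary}

Fix smooth functions $\alpha,\beta\colon[0,1]\to[-1,1]$ as follows. The function $\alpha$ is even about $1/2$, positive on $(0,1)$, equal to $10x$ near $0$ and equal to $1$ on $[1/8,7/8]$. The function $\beta$ is odd about $1/2$, positive on $(1/2,1)$, equal to $y-1/2$ near $1/2$ and equal to $1-y$ near $1$. Put $\xi(x,y)=\alpha(x)\beta(y)$. For small $\sigma>0$, the set
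$$\Lambda_\sigma=\{(x,y)\in Q:\xi(x,y)=\sigma,\ y\ge3/4\}$$
is an arc through $(1/2,1-\sigma)$, with endpoints within $C\sigma$ of $(0,3/4)$ and $(1,3/4)$.

A \emph{profile} is a smooth odd function $\chi$ on $[-1,1]$, flat at $0$, with $\chi',\chi'',\chi'''>0$ on $(0,1]$. It defines a smooth function $H=\chi\circ\xi$ on $\T^2$. We say that an orbit segment of a map makes a \emph{pass at level $\sigma$} if it contains consecutive points $w,\varphi_H^1(w),\dots,\varphi_H^m(w)$ such that $\Lambda_\sigma\subset\{\varphi_H^t(w):0\le t\le m\}$.

\begin{proposition}\label{pro:model}
For every profile $\chi$ there is a $C^\infty$ area-preserving Bernoulli diffeomorphism $g$ of $\T^2$, equal to $\varphi_H^1$ near $G$, with the following property. Given positive numbers $\sigma_k\to0$, for almost every $z$ and all large $k$, each of the two segments
$$\{g^{j}(z):0\le\pm j\le k^2/\chi(2\sigma_k)\}$$
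makes a pass at some level in $[\sigma_k,2\sigma_k]$.
\end{proposition}

\begin{proof}
Following Katok \cite{Ka}, we slow down a linear automorphism near four fixed points and take the quotient by $-\id$. We then replace the four singular points by explicit pieces of Hamiltonian flows, which we call plugs.

\medskip
\emph{Step 1: the plugs.} Let $b\ge0$ be a smooth function on $\R/\Z$ which is positive exactly on $(1/4,3/4)$. Let $\zeta$ be a smooth function supported in $(3/8,5/8)$, odd about $1/2$, nonnegative for $y\geq1/2$ and equal to $y-1/2$ near $1/2$. Define
\begin{align*}
K_0&=H+b(x)\zeta(y)&&\text{on }\T^2,\\
K_i&=\chi(y-\tfrac12)+b(x)(y-\tfrac12)&&\text{on }\R/\Z\times(0,1),\quad i=1,2,3.
\end{align*}
For $i\ge1$ let $X_i$ be the segment $\{y=1/2,\ b(x)=0\}$, and let $X_0$ be the union of that segment with $G$. The flow of $K_i$ fixes $X_i$ pointwise. The \emph{entrance} and the \emph{exit} are the vertical arcs through $(5/8,1/2)$ and $(3/8,1/2)$ on which $|K_i|<h_1$, where $h_1$ is a small number chosen below.

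The orbit starting from the entrance at a level $K_i=h\ne0$ reaches the exit after a time $T_i(h)$, which is even in $h$. For $i=0$ and $h>0$ it goes once around the upper half of $Q$, close to its boundary. At level $0$ there is a half-orbit from the entrance to $X_i$, and one from $X_i$ to the exit. The \emph{plug} $P_i$ is the union of $X_i$ and all these pieces of orbits. It is a neighborhood of $X_i$. Its area is $\int T_i\,dh$, so $T_i$ is integrable near $0$.

We claim that for small $h>0$,
\begin{equation}\label{eq:T}
-T_i'(h)\ge c\,h^{-1.8},\qquad |T_i''(h)|\le C\,h^{-3.3}.
\end{equation}
Let $Y=Y(x,h)>0$ solve $\chi(Y)+b(x)Y=h$, and put $p=\chi'(Y)+b(x)$. For $i\ge1$ we have $T_i=\int Y_h\,dx$, the integral being over the complement of $(3/8,5/8)$. Moreover
$$Y_h=1/p,\qquad Y_{hh}=-\chi''/p^3,\qquad Y_{hhh}=3\chi''^2/p^5-\chi'''/p^4.$$
Convexity gives $p\ge h/Y\ge h$. Apply the Landau--Kolmogorov inequality on $(-\infty,Y]$ to the smooth nondecreasing function $\max(\chi,0)$, extended by zero to the left. It gives $\chi^{(j)}(Y)\le C\chi(Y)^{0.9}\le Ch^{0.9}$ for $j\le3$. Hence
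$$0<Y_h\le h^{-1},\qquad 0\le-Y_{hh}\le Ch^{-2.1},\qquad |Y_{hhh}|\le Ch^{-3.2}.$$
As $\chi'$ is convex, $\chi''\ge\chi'$. So $-Y_{hh}\ge\chi'(Y)^{-2}\ge ch^{-1.8}$ wherever $b=0$. This proves \eqref{eq:T} for $i\ge1$.

For $i=0$, the same integral over $[1/8,3/8]\cup[5/8,7/8]$ accounts for part of the time. The remaining time is $\Pi(\sigma)\sigma'(h)$, where $\sigma(h)=\chi^{-1}(h)$ and $\Pi(\sigma)$ is the corresponding time for the flow of $\xi$. That flow has $|\dot x|=\alpha(x)$ near the horizontal sides of the upper half of $Q$, and $|\dot y|=10\beta(y)$ near the vertical sides. Therefore $\Pi(\sigma)=c_1\log(1/\sigma)+c_2$ with $c_1>0$. By flatness, $\Pi$, $|\Pi'|$ and $|\Pi''|$ are at most $Ch^{-0.1}$. The derivatives of $\sigma(h)$ obey the bounds found for $Y$. So the remaining time is decreasing in $h$ and has second derivative $O(h^{-3.3})$, and \eqref{eq:T} follows.

\medskip
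\emph{Step 2: construction of $g$.} On a second copy of $\T^2$, let $A=\left(\begin{smallmatrix}29&12\\12&5\end{smallmatrix}\right)$. In orthonormal eigencoordinates, $A(u,s)=(\lambda u,\lambda^{-1}s)$ with $\lambda=e^\mu>2$. The map $A$ fixes the four fixed points $p_0,\dots,p_3$ of $-\id$, and has a further fixed point $p_*$.

Let $\Delta_*$ be a short stable segment centered at $p_*$. In coordinates centered at $p_0$, let $\Delta_0=\{u=0,\ 1/20\le s\le1/10\}$. As unstable lines are dense, there is $\ell\ge1$ such that each unstable segment of length $\ell/3$ crosses the middle thirds of $\Delta_*$ and $\Delta_0$. In coordinates centered at $p_i$, put
$$N_i=\{|u|,|s|<\varepsilon\},\qquad V_i=\{|u|\le4\lambda^4\ell,\ |s|\le\lambda^2\varepsilon\},\qquad N=\textstyle\bigcup_iN_i.$$
We fix $\varepsilon$ so small that the $V_i$ are embedded and disjoint, and that $\varepsilon$ is much smaller than the lengths of $\Delta_*$, $\Delta_0$ and their distances to the $p_i$. All conditions on the constants are also imposed with $u$ and $s$ exchanged.

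Near $p_i$, the map $A$ is the time-one map of the Hamiltonian $h=\mu us$. In each quadrant the area form is $dt\wedge dh$, where $t=(2\mu)^{-1}\log|u/s|$. The flow goes from $|s|=\varepsilon/2$ to $|u|=\varepsilon/2$ in time $T_*(h)=\mu^{-1}\log(\mu\varepsilon^2/(4|h|))$.

Let $h_0$ be small and $h_1=h_0/2$. Let $\vartheta(h)$ be a smooth even cutoff, nonincreasing in $|h|$, equal to $1$ for $|h|\le h_1$ and to $0$ for $|h|\ge h_0$. Put $\tau_i=\vartheta\,(T_i-T_*)$. By \eqref{eq:T}, $\tau_i$ is nonnegative and nonincreasing in $|h|$, and $\sum_i\int\tau_i\,dh<1/2$ if $h_0$ is small. Attaching a flow box to the entrance of $P_1$ adds a constant to $T_1$. We do this so that $\sum_i\int\tau_i\,dh=1/2$. By \eqref{eq:T}, each $\tau=\tau_i$ satisfies
\begin{equation}\label{eq:tau}
|\tau''|\le C_\tau\big(|\tau'|+|h|^{-1}\big)^2,\qquad |h\tau'(h)|\to\infty\ \text{ as }h\to0.
\end{equation}

Let $\psi\ge0$ be an even bump function of integral $1$ supported in $(-1,1)$. In $N_i\sm\{p_i\}$, multiply the area form by $1+\tau_i(h)\psi(t)$. This changes it only where $|u|,|s|\le\lambda\sqrt{h_0/\mu}$, which we assume to be much smaller than $\varepsilon$. For the new form, the Hamiltonian flow of $h$ has the same orbits as before, and the orbit at level $h$ is delayed by $\tau_i(h)$. Let $g$ be the time-one map of this flow in $N$, and let $g=A$ outside $N$. This is a diffeomorphism of the punctured torus which preserves the new form and commutes with $-\id$. It descends to a four times punctured sphere of area $1/2+\sum_i\int\tau_i\,dh=1$.

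In the quotient, the orbits near $p_i$ with $|h|<h_1$ go from one arc, $|s|=\varepsilon/2$, to another, $|u|=\varepsilon/2$, in time exactly $T_i(h)$. Match these arcs with the entrance and the exit of $P_i$ by the value of the Hamiltonian, and extend the matching along the flows. Since the transit times agree, the extensions from the entrance and from the exit coincide where both are defined. We obtain an area-preserving diffeomorphism from a punctured neighborhood of $p_i$ to $P_i\sm X_i$, which conjugates the flows and sends the puncture to the end $X_i$.

Gluing in the four plugs gives a closed surface $\Sigma$ of area $1$. The map $g$ extends smoothly to $\Sigma$, being the time-one map of $K_i$ near $X_i$. The plugs $P_1,P_2,P_3$ are disks, and $P_0$ is a torus with one hole. So $\Sigma\sm G$ is a disk, which shares a collar of its end with $Q$. By Moser's theorem \cite{Mos}, there is an area-preserving diffeomorphism $\Sigma\to\T^2$ that is the identity near $G$. We use it to regard $g$ as a map of $\T^2$.

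Near $G$ we have $K_0=H$, so $g=\varphi_H^1$ there. An orbit that traverses $N_0$ at a small level $h>0$ makes a pass at level $\chi^{-1}(h)$. In the remaining steps we compute on the punctured torus, before taking the quotient.

\medskip
\emph{Step 3: standard curves.} An \emph{unstable curve} is a $C^1$ graph $s=\gamma(u)$, disjoint from $N$, with $|\gamma'|\le\varepsilon/(10\ell)$ and length at most $2\ell$. Lengths are measured in $u$. The curve is \emph{standard} if it has length at least $\ell$ and is $C^2$ with $|\gamma''|\le M$. If $h_0$ is small enough and then $M$ is large enough, the following holds.

\smallskip
$(\ast)$ \emph{Every standard curve has a countable partition, up to a null set, into arcs $\omega$ with integers $n_\omega\ge1$ such that $g^{n_\omega}(\omega)$ is standard and $\sum n_\omega|\omega|\le C$. The map $u\mapsto\bar u$ induced by $g^{n_\omega}$ satisfies $d\bar u/du\ge4/3$, and $\log(d\bar u/du)$ is a $C$-Lipschitz function of $\bar u$.}
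\smallskip

If $\gamma$ misses $A^{-1}(N)$, we cut $A(\gamma)$ into standard curves. Suppose then that $\gamma$ meets $A^{-1}(N_i)$, necessarily at a point with $|u|<\varepsilon/\lambda$ and $\varepsilon\le|s|<\lambda\varepsilon$. Then $\gamma\subset V_i$, and on $\gamma$ we have $|u|\le3\ell$ and $|s|\ge4\varepsilon/5$. By symmetry it suffices to treat the part where $u>0$, assuming $s>0$.

Below, $C_\varepsilon$ does not depend on $h_0$, $\tau$ or $M$, and $C_\tau$ does not depend on $M$. The function $h(u)=\mu u\gamma(u)$ satisfies
$$\mu\varepsilon/2\le h'\le C_\varepsilon,\qquad |h''|\le C_\varepsilon(1+uM).$$
Put $\theta(u)=\log u-\mu\tau(h(u))$, so that
$$\theta'=u^{-1}+\mu|\tau'|h'\ge C_\varepsilon^{-1}(|\tau'|+h^{-1}).$$
After the delay has taken place, and while the orbit remains in $V_i$, the $n$-th iterate of a point of $\gamma$ is
\begin{equation}\label{eq:passage}
\bar u=\lambda^ne^{\theta(u)},\qquad \bar s=h(u)/(\mu\bar u).
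\end{equation}

The range of $\theta$ has length at least $\mu$. Indeed it is infinite if $\gamma$ reaches $u=0$, and otherwise $u$ varies from below $\varepsilon/\lambda$ to above $\ell$. Cut the curve into arcs on which $\theta$ varies by an amount in $[\mu,2\mu]$. On each arc choose $n$ with $\min\bar u\in[4\ell,4\lambda\ell)$. Then $n\ge1$, the iterates up to time $n$ stay in $V_i$, and the image misses $N$ and has length at least $\ell$. Also $d\bar u/du=\bar u\theta'\ge\bar u/u\ge4/3$. The bound $n\le C(1+|\log u|+\tau(h))$ shows that $\int n\,du\le C$.

Where $h\ge h_0$, the map \eqref{eq:passage} is linear, so it has no distortion and decreases slopes and second derivatives. Where $h<h_0$ we have $u\le C_\varepsilon h_0$, and \eqref{eq:tau} gives
$$\frac{|\theta''|}{\theta'^2}\le\frac{u^{-2}+\mu|\tau''|h'^2+\mu|\tau'||h''|}{\theta'^2}\le C_\tau+C_\varepsilon h_0^2M.$$
This bounds $\frac{d}{d\bar u}\log\frac{d\bar u}{du}=(1+\theta''/\theta'^2)/\bar u$. Now use $v=\log\bar u$ as a parameter. We have $u_v=1/\theta'\le u$ and $|u_{vv}|\le u|\theta''|/\theta'^2$. Hence $|h_v|\le C_\varepsilon h_0$ and $|h_{vv}|\le C_\tau+C_\varepsilon h_0^3M$, and so
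\begin{equation}\label{eq:slope}
\Big|\frac{d\bar s}{d\bar u}\Big|=\frac{|h_v-h|}{\mu\bar u^2}\le C_\varepsilon h_0,\qquad
\Big|\frac{d^2\bar s}{d\bar u^2}\Big|=\frac{|h_{vv}-3h_v+2h|}{\mu\bar u^3}\le C_\tau+C_\varepsilon h_0^3M.
\end{equation}
These estimates use only that $\bar u\ge\varepsilon$. For small $h_0$ and then large $M$, the right-hand sides are at most $\varepsilon/(20\ell)$ and $M$. Cutting the images into standard curves proves $(\ast)$.

\medskip
\emph{Step 4: $g$ is Bernoulli.} Consider the first return map to the complement of $N$. By \eqref{eq:passage} and \eqref{eq:slope}, it sends the cone $|ds|\le\varepsilon|du|/(10\ell)$ strictly into itself, and expands $|du|$ on this cone by at least $\lambda$. Almost every orbit visits the complement of $N$, and hence does so with positive frequency. So the Lyapunov exponents are nonzero almost everywhere, and outside $N$ the unstable direction lies in the interior of the cone. In particular, for almost every point outside $N$, the Pesin unstable manifold contains an unstable curve.

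Apply the procedure of Step 3 to an unstable curve shorter than $\ell$, using the whole curve as a single arc if it misses $u=0$ and $\theta$ varies on it by less than $\mu$. It produces an iterate that contains an unstable curve which either has length at least $\ell$ or is at least $4/3$ times longer. So some iterate contains an unstable curve of length $\ell$, and this curve crosses $\Delta_*$ transversally.

Thus almost every Pesin unstable manifold intersects $W^s(p_*)$ transversally. Exchanging $u$ and $s$, almost every Pesin stable manifold intersects $W^u(p_*)$ transversally. By \cite[Theorem A]{RRTU}, a smooth volume-preserving diffeomorphism having a hyperbolic fixed point with these two properties is ergodic. This applies to every power of $g$. Finally, a smooth area-preserving diffeomorphism with nonzero exponents, all of whose powers are ergodic, is Bernoulli \cite{Pe}.

\medskip
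\emph{Step 5: the waiting time.} Take a standard curve, with normalized length as a probability measure. Iterating $(\ast)$ gives increasingly fine partitions $\mathcal P_j$ and times $t_j$, constant on the atoms of $\mathcal P_j$, such that $g^{t_j}$ maps each atom onto a standard curve. By the expansion and Lipschitz bounds in $(\ast)$, the distortion of these maps is uniformly bounded. In particular $\mathbb E(t_{j+1}-t_j\mid\mathcal P_j)\le C$.

Fix a small $h_*>0$. Call a step of the iteration \emph{successful} for an atom if, during that step, all its points traverse $N_0$ at levels in $[h_*/2,h_*]$. Every standard curve crosses $\Delta_0$ at distance at least $\ell/3$ from its endpoints. So it contains an arc of length at least $ch_*$, next to $\Delta_0$, on which $h\in[5h_*/8,7h_*/8]$. The points of this arc enter $N_0$ within $m_0$ iterates, where $m_0$ does not depend on $h_*$.

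Steps begin and end outside $N$, so each of these points traverses $N_0$ within one of the first $m_0$ steps. On the arc of Step 3 that contains it, $\tau$ varies by at most $2$. By \eqref{eq:tau}, $h$ then varies by $o(h_*)$, and the step is successful. Therefore, given $\mathcal P_j$, one of the next $m_0$ steps is successful with probability at least $ch_*$.

Let $\nu$ be the index of the first successful step. Then $\mathbb E\nu\le C/h_*$. Since the event $\{\nu>j\}$ is determined by $\mathcal P_j$,
$$\mathbb E\,t_\nu=\sum_{j\ge0}\mathbb E\big((t_{j+1}-t_j)1_{\{\nu>j\}}\big)\le C\,\mathbb E\nu\le C/h_*.$$
Take $h_*=\chi(2\sigma_k)$. By convexity $\chi(\sigma_k)\le h_*/2$, so a successful step contains a pass at a level in $[\sigma_k,2\sigma_k]$. By Markov's inequality and the Borel--Cantelli lemma, almost every point of the curve makes such a pass before time $k^2/(2\chi(2\sigma_k))$, for all large $k$.

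By Fubini's theorem, the same is true for almost every point of a thin rectangle foliated by straight standard curves. By ergodicity, almost every orbit enters that rectangle. This proves the assertion for forward orbits, and exchanging $u$ and $s$ proves it for backward orbits.
\end{proof}

\section{Construction of the examples: Theorems \ref{th:smooth} and \ref{th:finite}}

Let $E$ be the smooth function that vanishes on $(-\infty,0]$ and satisfies $E'''(t)=e^{-1/t}$ for $t>0$. Each example is determined by the following data:
\begin{itemize}
\item small positive numbers $\sigma_k$, $k\ge0$, with $\sigma_k\le\sigma_{k-1}/4$;
\item numbers $\eta_k\in(0,1)$, $k\ge1$, with $\log\eta_k/\log\sigma_k\to\infty$;
\item smooth area-preserving diffeomorphisms $\Phi_k$ of $\T^2$, $k\ge1$, homotopic to the identity, with lifts $\hat\Phi_k$. The support of $\hat\Phi_k-\id$, seen in $\T^2$, must lie in $\{|\xi|<\sigma_{k-1}\}$, and also in any given neighborhood of $G$ once $k$ is large.
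\end{itemize}
Put $\Psi_k=\Phi_1\circ\dots\circ\Phi_k$, with the corresponding lift $\hat\Psi_k$, and
$$e_{k,q}=\eta_k\,\sigma_k^{-q-3}\,[\Psi_k^{-1}]_q^q,\qquad n_k=\lceil k^2/(E(1)\eta_k)\rceil.$$

\begin{proposition}\label{pro:conj}
Let $0\le r\le\infty$, and suppose that $\sum_ke_{k,q}<\infty$ for every integer $1\le q\le r+1$. Then there is an area-preserving irrotational Bernoulli $C^r$ diffeomorphism $f$ (a homeomorphism if $r=0$) with the following property. For almost every $z\in\R^2$ there is $v_z\in\Z^2$ such that, for all large $k$ and each choice of sign, some $\sigma\in[\sigma_k,2\sigma_k]$ satisfies
$$\operatorname{dist}\big(w+v_z,\ \OO^\pm_{n_k}(z)\big)\le d_k:=C\sum_{j\ge k}e_{j,1}\quad\text{for all }w\in\hat\Psi_k(\Lambda_\sigma).$$
\end{proposition}

\begin{proof}
The formula $\chi(t)=\sum_k\eta_kE(t/\sigma_k-1)$, for $t\ge0$, defines a profile with $\chi(2\sigma_k)\ge E(1)\eta_k$. Correspondingly $H=\sum_kH_k$, where $H_k$ is supported in $\{|\xi|\ge\sigma_k\}$ and $\norm{H_k}_{C^q}\le C_q\eta_k\sigma_k^{-q-3}$. Let $g$ be given by Proposition \ref{pro:model}.

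On each compact subset of $Q$ the sequence $\Psi_k$ is eventually constant. Its limit $\Psi$ is an area-preserving diffeomorphism from $Q$ onto an open disk $U\subset\T^2$, which therefore has full measure. We have $\Psi=\Psi_k$ on $\{|\xi|\ge\sigma_k\}$. Define $f=\Psi g\Psi^{-1}$ on $U$ and $f=\id$ elsewhere. Then $f$ preserves area and is Bernoulli.

Write $g=g_0\circ\varphi_H^1$, where $g_0$ is compactly supported in $Q$. The map $\Psi g_0\Psi^{-1}$ is smooth and compactly supported in $U$. The function $H\circ\Psi^{-1}$, extended by zero, equals
$$\til H=\sum_kH_k\circ\Psi_k^{-1}.$$
By \eqref{eq:chain} this series converges in $C^{r+1}$, and each of its terms is compactly supported in $U$. If $r\ge1$, the flow of $\til H$ is thus $C^r$, fixes the complement of $U$, and equals $\Psi\varphi_H^t\Psi^{-1}$ on $U$. So $f$ is a $C^r$ diffeomorphism.

For every $r$, only the terms of index $j\ge k$ contribute on $\Psi(\{|\xi|<\sigma_{k-1}\}\cap Q)$. On this invariant set the flow $\Psi\varphi_H^t\Psi^{-1}$ has speed at most $d_k$, and $d_k\to0$. Points of $U$ close to $\partial U$ belong to this set, so $f$ is a homeomorphism when $r=0$.

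Both factors of $f$ are isotopic to the identity by isotopies fixing $\T^2\sm U$. Hence $f$ has a lift $\hat f$ that preserves each lift of $U$ and fixes all other points. As observed in \cite{KT1}, such a map is irrotational. Indeed, each recurrent point of $f$ lifts to a recurrent point of $\hat f$, so all ergodic measures have rotation vector zero, and $\rho(\hat f)$ is the convex hull of these vectors \cite{MZ}.

Let $\hat U$ be the lift of $U$ given by $\lim\hat\Psi_k$ on $(0,1)^2$, and define $v_z$ by $z\in\hat U+v_z$. By Proposition \ref{pro:model}, for large $k$ the corresponding orbit of $g$ makes a pass at a level $\sigma\in[\sigma_k,2\sigma_k]$ within time $n_k$. Each point of $\hat\Psi_k(\Lambda_\sigma)+v_z$ is then within flow time $1$ of $\OO^\pm_{n_k}(z)$, and the speed there is at most $d_k$.
\end{proof}

To cover large balls we compose two shears.

\begin{lemma}\label{lem:shear}
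For small $\delta>0$ and $L\ge3$, there is a smooth area-preserving diffeomorphism $\Phi$ with $[\Phi^{-1}]_q\le C_q(L/\delta)^2$, and a lift $\hat\Phi$, such that:
\begin{enumerate}
\item $\hat\Phi(x,y)=(x,y)$ unless $x$ or $y$ belongs to $[\delta,2\delta]+\Z$;
\item if $0<\sigma\le2\delta^2$, then $\hat\Phi(\Lambda_\sigma)$ meets $[\delta,2\delta]^2+v$ for all $v\in\Z^2$ with $\norm v\le L-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescaling a fixed function, take a $1$-periodic $\psi$ supported in $[\delta,2\delta]+\Z$, with range $[-1,1]$ and $|\psi^{(j)}|\le C_j\delta^{-j}$. Let $\hat\Phi$ be the shear $(x,y)\mapsto(x,y+L\psi(x))$ followed by $(x,y)\mapsto(x+L\psi(y),y)$. The bound on $[\Phi^{-1}]_q$ follows from \eqref{eq:chain}.

A subarc of $\Lambda_\sigma$ crosses the strip $\delta\le x\le2\delta$. Its image by the first shear stays in that strip, and crosses the strip $j+\delta\le y\le j+2\delta$ for each integer $j$ with $|j|\le L-2$. The second shear keeps such a crossing in its horizontal strip, and stretches it so that $x$ takes all values in $[1-L,L]$.
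\end{proof}

Note that $|\xi|\le C\delta$ on the strips in item (1). In the two proofs that follow we may assume that $(a_n)$ is nondecreasing, after replacing $a_n$ by $\max_{j\le n}a_j$.

\subsection{Proof of Theorem \ref{th:smooth}}
If (2) holds, then $a_n\le R(n)$ for large $n$. Theorem \ref{th:bound}, applied for every $r$, gives (1).

Assume (1). Fix a small $\delta_0$, and put $\delta_k=\delta_{k-1}^3$ and $\sigma_k=\delta_k^2$. Let $\Phi_k$ be given by Lemma \ref{lem:shear} with $\delta=\delta_k$ and $L=1/\delta_k$. By \eqref{eq:chain},
$$[\Psi_k^{-1}]_q\le C_q^k\prod_{j\le k}\delta_j^{-4}\le C_q^k\delta_k^{-6}.$$
By (1), there is a nondecreasing sequence of positive integers $m_k\to\infty$, growing so slowly that for large $k$
\begin{equation}\label{eq:slow}
a_n\le\frac1{2\delta_k}\quad\text{whenever}\quad n\le\delta_k^{-3(m_{k+1}+1)}.
\end{equation}
Put $\eta_k=\delta_k^{m_k}$. Then $e_{k,q}\le C_q^k\delta_k^{m_k-8q-6}$, which is summable for every $q$. So Proposition \ref{pro:conj} applies with $r=\infty$, and $d_k<\delta_k$ for large $k$.

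The map $\hat\Psi_{k-1}$ is the identity on $[0,3\delta_k]^2+\Z^2$. Hence $\hat\Psi_k(\Lambda_\sigma)$ meets $[\delta_k,2\delta_k]^2+v$ whenever $\sigma\le2\sigma_k$ and $\norm v\le1/\delta_k-2$. It follows that, for almost every $z$ and all large $k$, the sets $\OO^\pm_{n_k}(z)$ cover radius $1/\delta_k-2-\norm{v_z}\ge1/(2\delta_k)$.

Given a large $n$, choose $k$ with $n_k\le n<n_{k+1}$. Since $n_{k+1}\le\delta_k^{-3(m_{k+1}+1)}$, inequality \eqref{eq:slow} shows that $\OO^\pm_n(z)$ cover radius $a_n$.\qed

\subsection{Proof of Theorem \ref{th:finite}}
Let $(w_k)$, for odd $k$, be a sequence of primitive vectors of $\Z^2$ whose directions are dense. We choose the data inductively, so that $\hat\Phi_k$ is the identity near $\Z^2$. At stage $k$, the map $\Phi_k$ depends on a large integer $L_k$, which is chosen last.

Let $k$ be odd. Every neighborhood of $G$ contains a smooth simple closed curve of homology class $w_k$ that passes through $\pi(1/2,1)$ and misses $\pi(0,0)$. Take a thin annulus around such a curve, missing $\pi(0,0)$, contained in $\{|\xi|<\sigma_{k-1}\}$ and within distance $1/k$ of $G$. Give it coordinates $(\theta,t)\in\R/\Z\times(-\epsilon,\epsilon)$ in which the area form is constant. Let
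$$\Phi_k(\theta,t)=(\theta+L_k\psi(t),t),$$
where $\psi$ is a compactly supported function equal to $1$ near $0$. Then $\hat\Phi_k(z)=z+L_kw_k$ on a neighborhood of $(1/2,1)$ that does not depend on $L_k$. Choose $\sigma_k\le\sigma_{k-1}/4$ so that this neighborhood contains $(1/2,1-\sigma)$ for all $0<\sigma\le2\sigma_k$.

Let $k$ be even. Choose $\delta_k$ much smaller than $\sigma_{k-1}$, and such that $\hat\Psi_{k-1}$ is the identity on $[0,3\delta_k]^2$. Put $\sigma_k=\delta_k^2$, and let $\Phi_k$ be given by Lemma \ref{lem:shear} with $\delta=\delta_k$ and $L=\sqrt{L_k}$.

In both cases $[\Psi_k^{-1}]_{r+1}\le M_kL_k$, where $M_k\ge1$ does not depend on $L_k$. Put
$$\eta_k=\sigma_k^{k+r+4}(M_kL_k)^{-r-1}.$$
Then $e_{k,r+1}\le\sigma_k^k$, and $n_k\le M_k'L_k^{r+1}$ with $M_k'$ independent of $L_k$. Since $a_n=o(n^{1/(r+1)})$, we can take $L_k$ so large that
$$a_{n_k}\le L_k/k\qquad\text{and}\qquad\norm{\hat\Psi_{k-1}-\id}_\infty\le L_k/k.$$
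Let $f$ be given by Proposition \ref{pro:conj}, and let $z$ be a typical point.

For large even $k$ we have $d_k<\delta_k$. As in the previous proof, $\OO^\pm_{n_k}(z)$ cover radius $\sqrt{L_k}-2-\norm{v_z}\ge\sqrt{a_{n_k}}$. This gives item (1).

For odd $k$, the curve $\hat\Psi_k(\Lambda_\sigma)$ passes within $L_k/k+2$ of $L_kw_k$. So there is $j\le n_k$ with $\hat f^j(z)=L_k(w_k+o(1))$, while $a_j\le L_k/k$. The same holds for $\hat f^{-1}$. This gives item (2).

It remains to obtain \eqref{eq:exponent}. Take $\sigma_k=8^{-k}\sigma_0$ and $L_k=2^{k^2}$. Let $\Phi_k(x,y)=(x+L_k\psi_k(y),y)$, where $\psi_k$ is a fixed bump function of height $1$, rescaled to have support in $[1-4\sigma_k,1-3\sigma_k]+\Z$. These supports are disjoint, so $\Psi_k$ is a single shear and $[\Psi_k^{-1}]_{r+1}\le CL_k/\sigma_k$. With $\eta_k=L_k^{-r-1}\sigma_k^{2r+6}$ we get $e_{k,r+1}\le C\sigma_k$, and Proposition \ref{pro:conj} applies.

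For $\sigma\le2\sigma_k$, the arc $\Lambda_\sigma$ crosses the $k$-th strip. Hence $\diam\OO^\pm_{n_k}(z)\ge L_k-C$ for almost every $z$ and all large $k$. Since $n_k=L_k^{r+1+o(1)}$ and $L_{k+1}=L_k^{1+o(1)}$, the lower limit in \eqref{eq:exponent} is at least $1/(r+1)$. By Theorem \ref{th:bound}, the upper limit is at most $1/(r+1)$.\qed

\end{document}
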